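\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title{Likelihood estimators for the conditional extremes model of Heffernan and Tawn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conditional model of Heffernan and Tawn is a standard tool for multivariate extremes. It is fitted by maximizing a Gaussian pseudo-likelihood, as if a limit relation held exactly above a threshold. We determine when this is justified. Under a moment condition, the estimator based on the $k$ largest of $n$ observations is consistent, in the sense required for extrapolation, if and only if $k/\log^2n\to\infty$ and an explicit covariance tends to zero fast enough. We also obtain its limit law. The limit relation does not imply the covariance condition: for some distributions the estimator is inconsistent along every intermediate sequence of thresholds. We then construct a weighted likelihood estimator, computed from ranks, which is strongly consistent under the limit relation alone if the limit law has no atom of mass $1/2$ or more. It attains the minimax rate adaptively.
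\end{abstract}

\section{Introduction and results}

One of the main tasks of multivariate extreme value theory is to estimate the probability that several variables are large together. Max-stable models say little about it when the variables are asymptotically independent, as they are for the Gaussian copula. The conditional approach of Heffernan and Tawn \cite{HT04} covers both asymptotic dependence and independence, and it is widely used for this reason. Its probabilistic foundations are studied by Heffernan and Resnick \cite{HR07}. Keef \emph{et al.} \cite{KPT13} introduced the version with Laplace margins that is now usual, and Wadsworth and Tawn \cite{WT22} extended it to spatial data.

The model is a regression with two normalization parameters. It holds only in the limit, but it is fitted by a likelihood that treats it as exact. In univariate theory the same practice has been justified under a first order condition, by Zhou \cite{Z09} for threshold exceedances and by Dombry \cite{D15} for block maxima. Limit laws are given in \cite{DFdH04,DF19}, and extensions to time series in \cite{BS18,CPR25}. For the estimator of Heffernan and Tawn we know of no consistency theorem. The closest work is that of Foug\`eres and Soulier \cite{FS12}, who prove consistency of other estimators of the limit law and of the normalizing functions, and a functional central limit theorem for the former. Lugrin \emph{et al.} \cite{LTD21} show on examples that the model is approached slowly. In a related framework, de Valk \cite{dV16} estimates very small joint probabilities consistently on a logarithmic scale.

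This paper settles the consistency question for the Heffernan--Tawn estimator. We start from the idea of \cite{D15}. An invariance of the model absorbs the unknown normalization, and Wald's argument \cite{W49} is then applied to a triangular array. Weak convergence and Fatou's lemma control all competing parameters, so that a law of large numbers is needed only at the true one. The outcome differs from the univariate one, because the normalization shrinks the parameters of interest by a logarithmic factor. This causes inconsistency, and it also shows how to correct the likelihood.

Let $(X,Y)$ have standard Laplace margins, with distribution function $\Lambda$ and density $e^{-|x|}/2$. The Heffernan--Tawn condition requires $\alpha_0\in[-1,1]$, $\beta_0<1$ and a nondegenerate law $G$ on $\bbR$ such that the conditional law $G_x$ of
\[
Z=(Y-\alpha_0X)/X^{\beta_0}
\]
given $X=x$ satisfies
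\begin{equation}\label{eq:HT}
G_x\Longrightarrow G\quad\mbox{as }x\to+\infty.
\end{equation}
A vector $Y$ is fitted one coordinate at a time, so we take $Y$ real.

Let $(X_i,Y_i)_{i\geq1}$ be independent copies of $(X,Y)$. We denote the data by $(X_i^*,Y_i^*)_{i\leq n}$ and consider two cases. With \emph{known margins}, $(X_i^*,Y_i^*)=(X_i,Y_i)$. With \emph{ranks}, $X_i^*=\Lambda^{-1}(j/(n+1))$ when $X_i$ has rank $j$, and $Y_i^*$ is defined in the same way. The second case covers arbitrary unknown continuous margins. Statements apply to both cases unless we say otherwise.

Let $k=k(n)$ be intermediate, that is, $k\to\infty$ and $k/n\to0$. Let $I$ be the set of indices of the $k$ largest $X_i$, and let $u=\log(n/(2k))$ be the corresponding threshold. The Heffernan--Tawn pseudo-likelihood is
\[
L_n(\alpha,\beta,\mu,\sigma)=-\sum_{i\in I}\Big\{\log\big(\sigma (X_i^*)^{\beta}\big)+\frac{e_i^2}2\Big\},\qquad
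e_i=\frac{Y_i^*-\alpha X_i^*-\mu (X_i^*)^{\beta}}{\sigma (X_i^*)^{\beta}},
\]
where $\alpha,\mu\in\bbR$, $\beta<1$ and $\sigma>0$. We call \emph{root} a sequence of estimators that solves $\nabla L_n=0$ with probability tending to one.

The parameters $\mu$ and $\sigma$ are discarded after the fit. The method extrapolates by moving an observation $(X,Y)$ to a higher level $x$, where it becomes $Y(x)=\widehat\alpha_nx+(x/X)^{\widehat\beta_n}(Y-\widehat\alpha_nX)$. We have
\begin{equation}\label{eq:extrap}
\frac{Y(x)-\alpha_0x}{x^{\beta_0}}=\Big(\frac xX\Big)^{\widehat\beta_n-\beta_0}\big(Z-(\widehat\alpha_n-\alpha_0)X^{1-\beta_0}\big)+(\widehat\alpha_n-\alpha_0)x^{1-\beta_0}.
\end{equation}
This should be close to $Z$ when $X$ and $x$ are of order $u$. We therefore say that an estimator is \emph{consistent} if
\begin{equation}\label{eq:cons}
u^{1-\beta_0}(\widehat\alpha_n-\alpha_0)\to0\quad\mbox{and}\quad\widehat\beta_n\to\beta_0\quad\mbox{in probability.}
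\end{equation}

A Gaussian criterion needs moments. For the study of $L_n$ we assume that
\begin{equation}\label{eq:mom}
\limsup_{x\to+\infty}\bbE[|Z|^p\mid X=x]<\infty\quad\mbox{for some }p>4.
\end{equation}
Let $\mu_0$ and $\sigma_0^2$ be the mean and variance of $G$. Define the $\bbR^2$-valued functions
\begin{gather*}
V(z)=\Big(\frac{z-\mu_0}{\sigma_0},\ \frac{(z-\mu_0)^2-\sigma_0^2}{2\sigma_0^2}\Big)^{\!\top},\\
M(x)=\bbE[V(Z)\mid X=x],\qquad B(u)=\Cov(X,M(X)\mid X>u).
\end{gather*}
Let $\omega(u)^2$ be the sum of the variances of the coordinates of $M(X)$ given $X>u-1$. Then $M(x)\to0$ and $|B(u)|\leq\sqrt e\,\omega(u)\to0$. Finally, let $\Sigma$ be the covariance matrix of $V$ under $G$, and put $\Gamma=\left(\begin{smallmatrix}\sigma_0&-\mu_0\\0&1\end{smallmatrix}\right)$.

\begin{theorem}\label{theo1}
Assume \eqref{eq:HT} and \eqref{eq:mom}. With ranks, assume also that $\beta_0>0$. A consistent root exists if and only if
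\begin{equation}\label{eq:crit}
k/\log^2n\to\infty\quad\mbox{and}\quad uB(u)\to0.
\end{equation}
In that case $L_n$ has a unique global maximizer with probability tending to one. This maximizer is consistent, and
\begin{equation}\label{eq:clt}
\begin{pmatrix}(1-\beta_0)(\widehat\alpha_n-\alpha_0)/u^{\beta_0}\\ (\widehat\beta_n-\beta_0)/u\end{pmatrix}
=\Gamma\Big(B(u)+\frac{N_n}{\sqrt k}\Big)+o_P\Big(\frac1{\sqrt k}+\omega(u)\Big),
\end{equation}
where $N_n\Rightarrow\mathcal N(0,\Sigma)$.
\end{theorem}

Thus the rate for $\beta_0$ is $\sqrt k/\log(n/k)$ rather than $\sqrt k$. If $M$ has a bounded derivative near infinity, integration by parts gives
\begin{equation}\label{eq:stein}
B(u)=\bbE[(X-u)M'(X)\mid X>u].
\end{equation}
The second half of \eqref{eq:crit} therefore follows from the condition $xM'(x)\to0$, which is of von Mises type. In the basic example, only a narrow range of $k$ gives a centered limit.

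\begin{corollary}\label{cor:gauss}
Let $(X,Y)$ have a Gaussian copula with correlation $\rho\in(0,1)$, so that $(\alpha_0,\beta_0)=(\rho^2,1/2)$. A root with $(\widehat\alpha_n,\widehat\beta_n)\to(\alpha_0,\beta_0)$ in probability exists if and only if $k/\log^2n\to\infty$. In that case the global maximizer satisfies
\[
\sqrt k\Big(\frac{\widehat\alpha_n-\alpha_0}{\sqrt u},\frac{\widehat\beta_n-\beta_0}{u}\Big)\Longrightarrow\mathcal N\big(0,\mathrm{diag}(8\rho^2(1-\rho^2),1/2)\big)
\]
if and only if $k=o(\log^3n/(\log\log n)^2)$.
\end{corollary}

Condition \eqref{eq:HT} is not sufficient, even for the convergence of $(\widehat\alpha_n,\widehat\beta_n)$ without any normalization. Moreover, no method that uses only observations near the threshold achieves \eqref{eq:cons} in general.

\begin{theorem}\label{theo2}
Let $\beta_0\in(0,1)$.
\begin{enumerate}
\item For every $\alpha_0\in(-1,1)$ there is a law satisfying \eqref{eq:HT} and \eqref{eq:mom} such that, whatever the intermediate sequence $k$, no root satisfies $(\widehat\alpha_n,\widehat\beta_n)\to(\alpha_0,\beta_0)$ in probability.
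\item Suppose the margins are known. Let $u_n\to\infty$ and $v_n/u_n\to1$, and let $\widehat\alpha_n$ be any function of the observations with $u_n<X_i\leq v_n$. There is a law satisfying \eqref{eq:HT} and \eqref{eq:mom} under which $u_n^{1-\beta_0}(\widehat\alpha_n-\alpha_0)$ does not tend to zero in probability.
\end{enumerate}
\end{theorem}

This suggests spreading the likelihood evenly over a window whose length is proportional to the threshold. Fix $\lambda>1$ and $\eta\in(0,1)$, and let $u=u_n$ satisfy
\begin{equation}\label{eq:window}
u\to\infty,\qquad\lambda u\leq(1-\eta)\log n.
\end{equation}
Define, on the same parameter set as before,
\[
\widetilde L_n(\alpha,\beta,\mu,\sigma)=-\sum_{i:\,u<X_i^*\leq\lambda u}e^{X_i^*}\Big\{\log\big(\sigma(X_i^*)^\beta\big)+\log(1+e_i^2)\Big\}.
\]
With ranks, the observation with the $j$-th largest $X_i$ has weight proportional to $1/j$. The Gaussian density has been replaced by the Cauchy density in order to dispense with moments. Put
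\[
\varepsilon(u)=\sup_{x\geq u}\ \sup_f|G_x[f]-G[f]|,
\]
where $f$ ranges over the $1$-Lipschitz functions bounded by $1$, and $P[f]$ stands for $\int f\,dP$. Condition \eqref{eq:HT} says exactly that $\varepsilon(u)\to0$.

\begin{theorem}\label{theo3}
Assume \eqref{eq:HT} and \eqref{eq:window}, and suppose that $G$ has no atom of mass $1/2$ or more. Almost surely, $\widetilde L_n$ has a unique global maximizer for large $n$, and its first two coordinates satisfy
\begin{equation}\label{eq:rate}
u^{1-\beta_0}|\widetilde\alpha_n-\alpha_0|+|\widetilde\beta_n-\beta_0|=O\big(\varepsilon(u)+n^{-\eta/9}\big).
\end{equation}
Let $\widetilde G_n$ be the empirical law of the residuals $(Y_i^*-\widetilde\alpha_nX_i^*)/(X_i^*)^{\widetilde\beta_n}$, with weights proportional to those of $\widetilde L_n$, and let
\[
\widetilde p_n(v,y)=\frac12\int_v^\infty\widetilde G_n\big(\{z:\widetilde\alpha_nx+x^{\widetilde\beta_n}z>y\}\big)e^{-x}dx.
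\]
If $G$ is continuous, then for every $C>1$, almost surely,
\begin{equation}\label{eq:proba}
\sup_{u\leq v\leq Cu}\ \sup_{y\in\bbR}\frac{|\widetilde p_n(v,y)-\bbP(X>v,Y>y)|}{\bbP(X>v)}\longrightarrow0.
\end{equation}
\end{theorem}

When $u$ is proportional to $\log n$, \eqref{eq:proba} covers conditioning events whose probability is any negative power of $n$. This choice of $u$ is also rate optimal. Fix a compact interval $J\subset(-\infty,1)$ with $1/2$ in its interior. Fix a weakly compact set $\mathcal G$ of laws without atoms of mass $1/2$ or more, containing the uniform laws on $[-z_1,z_2]$ for $z_1,z_2\in[1,2]$. For $\kappa>0$, let $\mathcal P_\kappa$ be the class of laws satisfying \eqref{eq:HT} with $\beta_0\in J$, $G\in\mathcal G$ and $\varepsilon(x)\leq x^{-\kappa}$ for $x\geq100$.

\begin{theorem}\label{theo4}
Let $D_n(\alpha,\beta)$ be either of the losses $|\beta-\beta_0|$ and $(\log n)^{1-\beta_0}|\alpha-\alpha_0|$. Take $u=(\log n)/3$ and $\lambda=2$. For every $\kappa>0$,
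\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P_\kappa}\bbP\big(D_n(\widetilde\alpha_n,\widetilde\beta_n)>C(\log n)^{-\kappa}\big)=0.
\]
Conversely, there is $c>0$ such that every estimator, even with known margins, satisfies
\[
\liminf_{n\to\infty}\sup_{\mathcal P_\kappa}\bbP\big(D_n(\widehat\alpha_n,\widehat\beta_n)>c(\log n)^{-\kappa}\big)\geq1/2.
\]
\end{theorem}

\begin{remark}
In practice $\alpha$ is restricted to $[-1,1]$. This changes nothing when $|\alpha_0|<1$. A convergent unconstrained maximizer then satisfies the constraint with probability tending to one, and a convergent constrained maximizer of $L_n$ is a root.
\end{remark}

\begin{remark}\label{rk:ranks}
With ranks and $\beta_0=0$, which includes asymptotic dependence, our proof still shows that \eqref{eq:crit} implies existence, uniqueness and consistency of the maximizer of $L_n$. We do not compute its limit law in that case, and we do not treat margins smoothed by a generalized Pareto fit. Theorem \ref{theo3} holds with ranks for all $\beta_0<1$.
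\end{remark}

Section 2 collects facts on the two criteria and on the empirical distributions of the normalized data. Section 3 deals with the Heffernan--Tawn estimator and Section 4 with the weighted one. The estimates on empirical distributions, including the effect of ranks, are proved in the Appendix.

\section{Preliminaries}

\subsection{Properties of the Cauchy log-likelihood}

For $z,h\in\bbR$ and $\tau>0$, put
\[
\ell(z;h,\tau)=\log\frac{\tau^2+(z-h)^2}{\tau(1+z^2)},\qquad K(h,\tau)=\log\frac{1+h^2+\tau^2}{\tau}.
\]
The third statement below is classical: see Copas \cite{C75}, and Auderset \emph{et al.} \cite{AMR05} for the convexity argument.

\begin{proposition}\label{prop:cauchy}
\begin{enumerate}
\item We have $|\ell|\leq K$. Every derivative of $\ell$ in $(h,\tau)$ is bounded and Lipschitz in $z$, locally uniformly in $(h,\tau)$.
\item If $z_n\to z\in\bbR$ and $h_n\to h\in[-\infty,+\infty]$ with $h\neq z$, then $\ell(z_n;h_n,\tau_n)\geq K(h_n,\tau_n)-O(1)$ for every sequence $\tau_n>0$.
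\item If $G$ has no atom of mass $1/2$ or more, then $R(h,\tau)=G[\ell(\cdot;h,\tau)]$ has a unique minimizer $(h_G,\tau_G)$, at which its Hessian is positive definite.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell=\log(w^\top Aw)$ with
\[
w=\frac{(z,1)^\top}{\sqrt{1+z^2}},\qquad A=\frac1\tau\begin{pmatrix}1&-h\\-h&h^2+\tau^2\end{pmatrix}.
\]
The vector $w$ has norm one and is Lipschitz in $z$. The matrix $A$ has determinant $1$ and trace $e^K$. This proves the first statement. The second follows from
\[
\frac{\tau^2+(z-h)^2}{1+h^2+\tau^2}\geq\min\Big(1,\frac{(z-h)^2}{1+h^2}\Big).
\]

If $K(h_n,\tau_n)\to\infty$ and $h_n\to h\in[-\infty,+\infty]$, these two statements and Fatou's lemma give $\liminf R(h_n,\tau_n)/K(h_n,\tau_n)\geq1-2G(\{h\})>0$. The sublevel sets of $K$ are compact, so a minimizer exists.

The map $(h,\tau)\mapsto A$ is a diffeomorphism onto the positive definite matrices of determinant one. Any two such matrices lie on a curve $t\mapsto C^\top\mathrm{diag}(e^t,e^{-t})C$, and every tangent direction is tangent to such a curve. Along it $\ell=\log((Cw)_1^2e^t+(Cw)_2^2e^{-t})$. The second derivative in $t$ is nonnegative, and it is positive except for at most two values of $z$. As $G$ is not carried by two points, $R$ has a positive second derivative along each curve. The third statement follows.
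\end{proof}

\subsection{Normalized observations}

Put $\gamma=1-\beta_0$ and $Z_i^*=(Y_i^*-\alpha_0X_i^*)/(X_i^*)^{\beta_0}$. Each criterion has its own normalization.

For $L_n$, let $\bbP_n$ be the empirical law of the points $(u\log(X_i^*/u),Z_i^*)$, $i\in I$. We denote the coordinates by $(s,z)$, and write $\bar s$, $\Var_n$ and $\Cov_n$ for moments under $\bbP_n$. Put $c=\gamma/u$ and
\[
\theta=(a,b)=\Big(\frac{(1-\beta)(\alpha-\alpha_0)}{u^{\beta_0}},\frac{\beta-\beta_0}u\Big),\qquad g_b(s)=\int_0^se^{(c-b)t}dt.
\]
The map $(\alpha,\beta)\mapsto\theta$ is a diffeomorphism from $\{\beta<1\}$ onto $\{b<c\}$. Consistency \eqref{eq:cons} is equivalent to $u\widehat\theta_n\to0$ in probability. Define on $\bbR^2$
\[
Q_n(\theta)=e^{2b\bar s}\,\Var_n\big(ze^{-bs}-ag_b(s)\big).
\]

For $\widetilde L_n$, we use the following measure on $[1,\lambda]\times\bbR$, with coordinates $(r,z)$:
\[
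\bbW_n=\frac{2}{(\lambda-1)nu}\sum_{i:\,u<X_i^*\leq\lambda u}e^{X_i^*}\delta_{(X_i^*/u,\,Z_i^*)}.
\]
Put $\vartheta=(u^\gamma(\alpha-\alpha_0),\beta-\beta_0,u^{\beta-\beta_0}\mu,u^{\beta-\beta_0}\sigma)$, which ranges over $\{\vartheta_2<\gamma,\ \vartheta_4>0\}$, and
\[
h_\vartheta(r)=\vartheta_1r^\gamma+\vartheta_3r^{\vartheta_2},\quad\tau_\vartheta(r)=\vartheta_4r^{\vartheta_2},\quad\ell_\vartheta(r,z)=\ell(z;h_\vartheta(r),\tau_\vartheta(r)).
\]

\begin{lemma}\label{lem:basic}
Up to terms free of the parameters,
\[
\sup_{\mu,\sigma}L_n=-\frac k2\log Q_n(\theta)\quad\mbox{and}\quad\widetilde L_n=-\frac{(\lambda-1)nu}2\,\bbW_n[\ell_\vartheta].
\]
If $\nabla L_n=0$ at some point, then $\nabla Q_n=0$ at the corresponding $\theta$.
\end{lemma}

\begin{proof}
For $x=ue^{s/u}$ and $y=\alpha_0x+x^{\beta_0}z$,
\[
(y-\alpha x)/x^\beta=u^{\beta_0-\beta}\big(ze^{-bs}-ag_b(s)-u^\gamma(\alpha-\alpha_0)\big).
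\]
For fixed $(\alpha,\beta)$, the only stationary point in $(\mu,\sigma^2)$ is the maximum. It is given by the mean and the variance of this quantity under $\bbP_n$. Substitution gives the assertions on $L_n$. For $\widetilde L_n$, note that with $r=X_i^*/u$ we have $e_i=(Z_i^*-h_\vartheta(r))/\tau_\vartheta(r)$ and $\sigma(X_i^*)^\beta=(X_i^*)^{\beta_0}\tau_\vartheta(r)$.
\end{proof}

\subsection{Empirical distributions}

The following variant of \cite[Lemma 3, arXiv version]{D15} allows the integrand to vary with $n$.

\begin{lemma}\label{lem:fatou}
Let finite measures $P_n$ on $\bbR^2$ converge weakly to a probability measure $P$. Let $f_n,f$ be measurable and uniformly bounded below. Suppose that for $P$-almost every $x$, $\liminf f_n(x_n)\geq f(x)$ whenever $x_n\to x$. Then $\liminf P_n[f_n]\geq P[f]$.
\end{lemma}

\begin{proof}
Normalize $P_n$, take an almost surely convergent Skorokhod representation, and apply Fatou's lemma.
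\end{proof}

We shall combine it with Helly's theorem, in the following form. A sequence of monotone functions $h_n$ on an interval has a subsequence and a limit $h$, with values in $[-\infty,+\infty]$, such that $h_n(s_n)\to h(s)$ whenever $s_n\to s$ and $s$ lies outside a countable set. This replaces compactness of the parameter set.

The next two lemmas are proved in the Appendix. We write $\Exp$ for the standard exponential law and $U$ for the uniform law on $[1,\lambda]$.

\begin{lemma}\label{lem:crucial}
Assume \eqref{eq:HT} and \eqref{eq:mom}. With ranks, assume that $\beta_0\geq0$.
\begin{enumerate}
\item $\bbP_n\Rightarrow\Exp\otimes G$ in probability, and $\bbP_n[|z|^3+e^{|s|/2}]=O_P(1)$.
\item There is a sequence $N_n\Rightarrow\mathcal N(0,\Sigma)$ such that, for both $\varphi(s)=s$ and $\varphi=g_0$,
\[
\Cov_n(\varphi(s),V(z))=B(u)+k^{-1/2}N_n+o_P(k^{-1/2})+O_P(\omega(u)/u).
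\]
With ranks there is an additional term $O_P(u^{-\beta_0}k^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:weighted}
Assume \eqref{eq:HT} and \eqref{eq:window}. If $f$ is $1$-Lipschitz and bounded by $1$ on $[1,\lambda]\times\bbR$, then
\[
\bbP\big(|\bbW_n[f]-(U\otimes G)[f]|>\varepsilon(u)+n^{-\eta/9}\big)=O(n^{-2}).
\]
The bound is uniform in $f$, and in the law of $(X,Y)$ as long as $\beta_0$ stays bounded.
\end{lemma}

\section{Proofs of Theorems \ref{theo1} and \ref{theo2}}

The first step is Wald's argument in the normalized coordinates.

\begin{proposition}\label{prop:wald}
Under the assumptions of Lemma \ref{lem:crucial}, the set $\mathcal S_n=\{\theta:b<c,\ Q_n(\theta)\leq Q_n(0)\}$ satisfies $\sup_{\mathcal S_n}|\theta|\to0$ in probability.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:crucial} and passage to subsequences, we may assume that almost surely $\bbP_n\Rightarrow\Exp\otimes G$, $\bar s\to1$ and $Q_n(0)\to\sigma_0^2$. Fix such a realization and take $(a_n,b_n)\in\mathcal S_n$. For suitable constants $m_n$,
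\[
Q_n(a_n,b_n)=\bbP_n\big[e^{-2b_n(s-\bar s)}(z-h_n(s))^2\big],\qquad h_n(s)=e^{b_ns}(a_ng_{b_n}(s)+m_n).
\]
The function $e^{-cs}h_n(s)$ is affine in $e^{(b_n-c)s}$, hence monotone, and $c\to0$. Every subsequence therefore has a further subsequence along which $h_n\to h$ in the sense of Helly's theorem and $b_n\to b\in[-\infty,0]$.

If $b=-\infty$, the integrand tends to infinity almost everywhere on $\{s>1,\ z\neq h(s)\}$. This set has positive measure because $G$ is nondegenerate. Lemma \ref{lem:fatou} then contradicts $Q_n(a_n,b_n)\leq Q_n(0)$. So $b$ is finite, and the same lemma gives
\[
\sigma_0^2\geq\int_0^\infty e^{-2b(s-1)}\big(\sigma_0^2+(\mu_0-h(s))^2\big)e^{-s}ds.
\]
By Jensen's inequality, $\int_0^\infty e^{-2b(s-1)}e^{-s}ds>1$ unless $b=0$. Hence $b=0$ and $h=\mu_0$ almost everywhere. Thus $a_ng_{b_n}(s)+m_n\to\mu_0$ at two distinct points $s$. Since $g_{b_n}(s)\to s$, we get $a_n\to0$.
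\end{proof}

This gives only $\widehat\beta_n-\beta_0=o_P(u)$, and we need a local expansion to go further. Put
\[
S_n=B(u)+k^{-1/2}N_n,\qquad H=2\begin{pmatrix}1&\mu_0\\\mu_0&\mu_0^2+2\sigma_0^2\end{pmatrix}.
\]
The matrix $H$ is positive definite. We denote by $\mathcal R_n$ any remainder of the form $o_P(|S_n|+k^{-1/2})+O_P(\omega(u)/u)$.

\begin{lemma}\label{lem:local}
Under the assumptions of Theorem \ref{theo1}, the following hold.
\begin{enumerate}
\item If $\delta_n\to0$ in probability, then $\sup_{|\theta|\leq\delta_n}|\nabla^2Q_n(\theta)-H|\to0$ in probability.
\item $\nabla Q_n(0)=-H\Gamma S_n+\mathcal R_n$.
\item Every root with $\widehat\theta_n=o_P(1)$ satisfies $\widehat\theta_n=\Gamma S_n+\mathcal R_n$.
\item Let $1\leq r_n\leq u$. If some root satisfies $r_n\widehat\theta_n=o_P(1)$, then $r_n/\sqrt k\to0$ and $r_nB(u)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The second derivatives of $Q_n$ are polynomials in $a$, $\bar s$, $e^{2b\bar s}$ and $\bbP_n$-averages of functions that are continuous in $(s,z,b,c)$. For $|b|,c\leq1/50$ these functions are bounded by a multiple of $(1+z^2)e^{|s|/10}$. By Young's inequality, the power $15/13$ of this bound is at most a multiple of $|z|^3+e^{|s|/2}$. Lemma \ref{lem:crucial} thus gives uniform integrability. It follows that $\nabla^2Q_n$ converges, uniformly on shrinking neighborhoods of $0$, to the Hessian at $0$ of the function $Q$ defined with $\Exp\otimes G$ and $c=0$. When $c=0$ we have $e^{-bs}=1-bg_b(s)$, so that
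\begin{align*}
Q(a,b)&=\frac{\sigma_0^2e^{2b}}{1+2b}+e^{2b}(a+\mu_0b)^2\,\Var(g_b)\\
&=\sigma_0^2(1+2b^2)+(a+\mu_0b)^2+O(|\theta|^3).
\end{align*}
This Hessian is $H$.

2. Put $\bar z=\bbP_n[z]$. Differentiation gives
\begin{align*}
\partial_aQ_n(0)&=-2\Cov_n(g_0,z),\\
\partial_bQ_n(0)&=-2\Cov_n(s,(z-\bar z)^2)-2\bar z\,\Cov_n(s,z).
\end{align*}
Since $\bar z=\mu_0+o_P(1)$, Lemma \ref{lem:crucial} shows that this vector equals
\[
-2\big(\sigma_0S_{n,1},\ \mu_0\sigma_0S_{n,1}+2\sigma_0^2S_{n,2}\big)^\top+\mathcal R_n=-H\Gamma S_n+\mathcal R_n.
\]

3. By Lemma \ref{lem:basic} and the first statement, $0=\nabla Q_n(0)+(H+o_P(1))\widehat\theta_n$ with probability tending to one. Now use the second statement.

4. The third statement and $\omega(u)\to0$ give $r_nS_n=o_P(1+r_n/\sqrt k)$. Suppose $r_n/\sqrt k$ is bounded away from zero along a subsequence. Along it, $\sqrt kB(u)+N_n\to0$ in probability. This is impossible, because $B(u)$ is deterministic and $N_{n,1}\Rightarrow\mathcal N(0,1)$. So $r_n/\sqrt k\to0$, and then $r_nB(u)\to0$.
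\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
The conditions $k/u^2\to\infty$ and $k/\log^2n\to\infty$ are equivalent: both hold where $k>\sqrt n$, and $u$ is of order $\log n$ elsewhere. Necessity of \eqref{eq:crit} is therefore the last statement of Lemma \ref{lem:local}, with $r_n=u$.

Assume \eqref{eq:crit}. Then $\nabla Q_n(0)=o_P(1/u)$. By Proposition \ref{prop:wald} and Lemma \ref{lem:local}, with probability tending to one, $\mathcal S_n$ lies in a ball centered at $0$ on which $Q_n>0$ and $\nabla^2Q_n\geq H/2$. Taylor's formula gives
\[
\sup_{\mathcal S_n}|\theta|=O_P(|\nabla Q_n(0)|)=o_P(1/u).
\]
In particular $\mathcal S_n\subset\{b\leq c/2\}$ with probability tending to one, and $\mathcal S_n$ is then compact. Hence $Q_n$ has a minimizer on $\{b<c\}$, which is unique by strict convexity. By Lemma \ref{lem:basic} it defines the unique maximizer of $L_n$, and this is a consistent root. Equation \eqref{eq:clt} follows from the third statement of Lemma \ref{lem:local}, since $\widehat\beta_n\to\beta_0$ and $B(u)=O(\omega(u))$.

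With ranks and $\beta_0=0$, the gradient has an additional term $O_P(k^{-1/2})$. It is still $o_P(1/u)$ under \eqref{eq:crit}, which proves the claim of Remark \ref{rk:ranks}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $\Phi$ be the standard normal distribution function, $\psi=\Lambda^{-1}\circ\Phi$ and $\bar\rho=\sqrt{1-\rho^2}$. By Mills' ratio, as $w\to+\infty$,
\[
\psi(w)=w^2/2+\log w+O(1),\qquad\psi'(w)=w+O(1/w).
\]
Given $X=x=\psi(w)$, we can write $Z=\Psi/\sqrt{\psi(w)}$, where $\Psi=\psi(\rho w+\bar\rho\xi)-\rho^2\psi(w)$ and $\xi$ is standard normal. The event $\bar\rho|\xi|>\rho w/2$ has exponentially small probability, and $\psi,\psi'$ grow polynomially. Hence, in every $L^q$ with $q<\infty$,
\[
\Psi=\rho\bar\rho w\xi+\bar\rho^2\log w+O(1),\qquad\partial_w\Psi=\rho\bar\rho\xi+O(1/w).
\]
This gives \eqref{eq:HT} and \eqref{eq:mom}, with $G=\mathcal N(0,2\rho^2\bar\rho^2)$ and $\Sigma=\mathrm{diag}(1,1/2)$. As $\psi'/(2\psi)=1/w+O(w^{-3}\log w)$, we also have, in $L^2$,
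\[
\partial_xZ=\frac{\partial_w\Psi-\Psi\psi'/(2\psi)}{\psi'\sqrt\psi}=-\frac{\bar\rho^2\log x}{4x^{3/2}}(1+o(1)).
\]
Thus $M'(x)=O(x^{-3/2}\log x)$, and \eqref{eq:stein} yields
\[
B_1(u)\sim-\frac{\bar\rho^2\log u}{4\sigma_0u^{3/2}},\qquad|B(u)|+\omega(u)=O(|B_1(u)|).
\]

In particular $uB(u)\to0$, so Theorem \ref{theo1} applies when $k/\log^2n\to\infty$. By \eqref{eq:clt}, the centered limit holds if and only if $\sqrt kB_1(u)\to0$. This is the stated upper bound on $k$.

Conversely, a convergent root has $\widehat\theta_n=o_P(1)$ and $u\widehat b_n=o_P(1)$. If $k=O(u^2)$ along a subsequence, then $\sqrt k\,\widehat b_n=o_P(1)$ along it. But Lemma \ref{lem:local} gives $\sqrt k\,\widehat b_n\Rightarrow\mathcal N(0,1/2)$ along the same subsequence, a contradiction.
\end{proof}

The counterexamples must have Laplace margins. The next lemma takes care of this.

\begin{lemma}\label{lem:margins}
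For $x\geq x_0>0$, let $f(\cdot\mid x)$ be a probability density bounded by $1$ and carried by $[-x,x]$, jointly measurable in both variables. There is a law with Laplace margins under which $Y$ has conditional density $f(\cdot\mid x)$ given $X=x$, for all $x\geq x_0$. If two such families agree for $x\leq L$, the corresponding laws are within $e^{-L}$ in total variation.
\end{lemma}

\begin{proof}
The function $f_1(y)=\frac12\int_{x_0}^\infty f(y\mid x)e^{-x}dx$ is at most $e^{-|y|}/2$. Given $X<x_0$, draw $Y$ independently of $X$, with density proportional to $e^{-|y|}/2-f_1(y)$. Then $Y$ is Laplace. For the last assertion, each of the regions $\{X>L\}$ and $\{X<x_0\}$ contributes at most $e^{-L}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $\xi$ be uniform on $[-\sqrt3,\sqrt3]$ and independent of $X$. We specify the laws for $X\geq x_0$, with $x_0$ large, and complete them by Lemma \ref{lem:margins}.

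1. Let $Y=\alpha_0X+X^{\beta_0}Z$ with
\[
Z=\frac{\cos X}{\log X}+\xi\Big(1+\frac{2\sin X}{\log X}-\frac{\cos^2X}{\log^2X}\Big)^{1/2}.
\]
Then \eqref{eq:HT} and \eqref{eq:mom} hold, $G$ being the law of $\xi$. Identifying $\bbR^2$ with the complex plane, we have $M(x)=e^{\mathrm ix}/\log x$. If $T$ has law $\Exp$, then $\Cov(T,e^{\mathrm iT})=-1/2$. By dominated convergence,
\[
|B(u)|\sim\frac1{2\log u}.
\]
A root with $(\widehat\alpha_n,\widehat\beta_n)\to(\alpha_0,\beta_0)$ satisfies $u^{\beta_0}\widehat\theta_n=o_P(1)$. Lemma \ref{lem:local} would then give $u^{\beta_0}B(u)\to0$, which is false.

2. Pass to a subsequence along which the windows $(u_n,v_n]$ are disjoint. Put $m(x)=(x/u_n)^\gamma$ on the $n$-th window and $m(x)=1$ elsewhere, so that $m(x)\to1$. For $\alpha\in[0,3/4]$, define laws $P_\alpha$ and $P'_\alpha$ by
\[
Y=\alpha X+X^{\beta_0}\xi\quad\mbox{and}\quad Y=\alpha X+X^{\beta_0}(m(X)+\xi)
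\]
respectively. Both satisfy \eqref{eq:HT} and \eqref{eq:mom} with $\alpha_0=\alpha$. On the $n$-th window, $P'_\alpha$ coincides with $P_{\alpha+\delta_n}$, where $\delta_n=u_n^{-\gamma}$.

Let $\pi_n(\alpha)=P_\alpha(|\widehat\alpha_n-\alpha|<\delta_n/2)$, and suppose the assertion is false. For $\alpha\leq1/2$, convergence under $P_\alpha$ gives $\pi_n(\alpha)\to1$, and convergence under $P'_\alpha$ gives $\pi_n(\alpha+\delta_n)\to0$. The integrals of these two functions over $[0,1/2]$ then tend to $1/2$ and to $0$. However, they differ by at most $\delta_n$, which tends to zero.
\end{proof}

\section{Proofs of Theorems \ref{theo3} and \ref{theo4}}

The first two coordinates of $\vartheta$ are exactly the errors in \eqref{eq:cons}. For the weighted criterion, Wald's argument therefore gives consistency directly. The next statement is deterministic. In it, $\gamma$ may depend on $n$, provided it has a finite positive limit.

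\begin{proposition}\label{prop:wald2}
Let $P_n\Rightarrow U\otimes G$ on $[1,\lambda]\times\bbR$, where $G$ has no atom of mass $1/2$ or more. Put $\vartheta^0=(0,0,h_G,\tau_G)$. If $P_n[\ell_{\vartheta^n}]\leq P_n[\ell_{\vartheta^0}]$ for all $n$, then $\vartheta^n\to\vartheta^0$.
\end{proposition}

\begin{proof}
Since $\ell_{\vartheta^0}$ is bounded and continuous, $P_n[\ell_{\vartheta^0}]\to R(h_G,\tau_G)$. Write $h_n,\tau_n$ for $h_{\vartheta^n},\tau_{\vartheta^n}$. The functions $\tau_n$ and $f_n(r)=r^{-\gamma}h_n(r)$ are monotone. Put $K_n=\max_rK(h_n(r),\tau_n(r))$.

We first show that $K_n$ is bounded. Suppose that $K_n\to\infty$ along a subsequence. Uniformly in $r$,
\begin{equation}\label{eq:K}
K(h_n,\tau_n)=\max\big(|\log\tau_n|,\ 2\log^+|f_n|-\log\tau_n\big)+O(1).
\end{equation}
Apply Helly's theorem to $f_n$ and to the bounded monotone functions $K_n^{-1}\log\tau_n$ and $K_n^{-1}\mathrm{sign}(f_n)\log^+|f_n|$. Along a further subsequence, $h_n\to h$ and $K(h_n,\tau_n)/K_n\to\phi\geq0$ in the sense of that theorem. By Proposition \ref{prop:cauchy}, $\ell_{\vartheta^n}/K_n\geq-1$. For almost every $r$, its lower limit is at least $\phi(r)$ if $z\neq h(r)$, and at least $-\phi(r)$ otherwise. Lemma \ref{lem:fatou} gives
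\[
0\geq\int\phi(r)\big(1-2G(\{h(r)\})\big)U(dr),
\]
so that $\phi=0$ almost everywhere.

We can thus choose $r_1\neq r_2$ at which $K(h_n,\tau_n)=o(K_n)$. At these two points, $\log\tau_n$ and $\log^+|f_n|$ are $o(K_n)$. As $\log\tau_n$ is affine in $\log r$, it is $o(K_n)$ uniformly, and $d_n=\vartheta_2^n-\gamma$ is $o(K_n)$. Moreover,
\[
f_n(r)=f_n(r_1)+(f_n(r_2)-f_n(r_1))\frac{r^{d_n}-r_1^{d_n}}{r_2^{d_n}-r_1^{d_n}},
\]
and the ratio is $O(\lambda^{|d_n|})$ by the mean value theorem. So $\log^+|f_n|=o(K_n)$ uniformly. Equation \eqref{eq:K} now gives $K_n=o(K_n)$, which is absurd.

Hence $K_n$ is bounded, and $(h_n,\tau_n)$ takes its values in a fixed compact subset of $\bbR\times(0,\infty)$. Let $(h,\tau)$ be a Helly limit along a subsequence. By Lemma \ref{lem:fatou},
\[
\int R(h(r),\tau(r))\,U(dr)\leq R(h_G,\tau_G).
\]
Proposition \ref{prop:cauchy} forces $(h,\tau)=(h_G,\tau_G)$ almost everywhere. Convergence of $\tau_n$ at two points gives $(\vartheta_2^n,\vartheta_4^n)\to(0,\tau_G)$. Convergence of $h_n$ at two points then gives $(\vartheta_1^n,\vartheta_3^n)\to(0,h_G)$, because the limit of $\gamma$ is positive.
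\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
For use in Theorem \ref{theo4}, we prove \eqref{eq:rate} for a law that may depend on $n$. We assume that $\beta_0$ has a finite limit smaller than $1$, that $\varepsilon(u)\to0$, and that the limit laws $G^{(n)}$ in \eqref{eq:HT} converge weakly to $G$. None of these laws has an atom of mass $1/2$ or more.

Apply Lemma \ref{lem:weighted} and the Borel--Cantelli lemma to a countable convergence determining class. This gives $\bbW_n\Rightarrow U\otimes G$ almost surely. By Proposition \ref{prop:wald2}, the set where $\bbW_n[\ell_\vartheta]\leq\bbW_n[\ell_{\vartheta^0}]$ shrinks to $\vartheta^0$. On shrinking neighborhoods of $\vartheta^0$, the Hessian of $\bbW_n[\ell_\vartheta]$ converges uniformly to
\[
\int A(r)^\top\nabla^2R(h_G,\tau_G)A(r)\,U(dr),\qquad
A(r)=\begin{pmatrix}r^\gamma&h_G\log r&1&0\\0&\tau_G\log r&0&1\end{pmatrix},
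\]
where $\gamma$ stands for its limit. Here we used Proposition \ref{prop:cauchy} and $\nabla R(h_G,\tau_G)=0$. No nonzero vector is annihilated by all the $A(r)$, so this matrix is positive definite. For large $n$ there is therefore a unique global minimizer $\widetilde\vartheta^n$, and it tends to $\vartheta^0$.

The point $\vartheta^{0,n}=(0,0,h_{G^{(n)}},\tau_{G^{(n)}})$ minimizes $(U\otimes G^{(n)})[\ell_\vartheta]$. It tends to $\vartheta^0$, again by Proposition \ref{prop:wald2}. The gradients $\nabla\ell_{\vartheta^{0,n}}$ are uniformly bounded and Lipschitz in $(r,z)$, and they have mean zero under $U\otimes G^{(n)}$. Lemma \ref{lem:weighted} gives, almost surely,
\[
\bbW_n[\nabla\ell_{\vartheta^{0,n}}]=O(\varepsilon(u)+n^{-\eta/9}).
\]
By Taylor's formula $\widetilde\vartheta^n-\vartheta^{0,n}$ is of the same order. In view of Lemma \ref{lem:basic}, this proves \eqref{eq:rate}.

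Now let the law be fixed and $G$ continuous. Take any sequence $x_n\in[u,2Cu]$. By \eqref{eq:extrap}, the fitted law of $(Y-\alpha_0x_n)/x_n^{\beta_0}$ given $X=x_n$ is the image of $\bbW_n/\bbW_n[1]$ under
\[
(r,z)\mapsto\Big(\frac{x_n}{ur}\Big)^{\widetilde\vartheta_2^n}\big(z-\widetilde\vartheta_1^nr^\gamma\big)+\widetilde\vartheta_1^n\Big(\frac{x_n}u\Big)^\gamma.
\]
It converges weakly to $G$, and so does $G_{x_n}$. By P\'olya's theorem, the difference between the fitted and the true conditional distribution functions of $Y$ tends to zero, uniformly in $y$ and in $x\in[u,2Cu]$. Integrating in $x$ gives \eqref{eq:proba}, because $\bbP(X>2Cu\mid X>v)\leq e^{-Cu}$ for $v\leq Cu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
Suppose the upper bound fails. Then, along a subsequence, there are laws in $\mathcal P_\kappa$ and numbers $C_n\to\infty$ such that the loss exceeds $C_n(\log n)^{-\kappa}$ with probability bounded away from zero. By compactness we may assume that $\beta_0$ and $G$ converge. This contradicts the version of \eqref{eq:rate} just proved, with $\eta=1/3$.

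For the lower bound we use Le Cam's two point method. Let $L=2\log n$ and $\delta=\min(1,\kappa)L^{-\kappa}$, and let $\xi$ be uniform on $[-3/2,3/2]$. For large $n$, Lemma \ref{lem:margins} with $x_0=100$ defines three laws:
\begin{align*}
P_0:&\quad Y=X^{1/2}\xi,\\
P_1:&\quad Y=X^{1/2}\max(1,X/L)^\delta\,\xi,\\
P_2:&\quad Y=X^{1/2}\big(\xi+\delta(\sqrt{X/L}-1)_+\big).
\end{align*}
Their parameters $(\alpha_0,\beta_0)$ are $(0,1/2)$, $(0,1/2+\delta)$ and $(\delta/\sqrt L,1/2)$. The corresponding variables $Z$ are
\[
\xi,\qquad\min(X,L)^{-\delta}\xi,\qquad\xi-\delta\min(1,\sqrt{X/L}).
\]
In each case $G\in\mathcal G$ for large $n$, and $\varepsilon(x)=0$ for $x\geq L$. For $100\leq x\leq L$,
\[
\varepsilon(x)\leq\delta\max(1,\log(L/x))\leq x^{-\kappa},
\]
since $\log t\leq t^\kappa/\kappa$. So the three laws belong to $\mathcal P_\kappa$. By Lemma \ref{lem:margins}, their $n$-fold products are within $1/n$ of each other in total variation. Hence any estimator of $\beta_0$ errs by at least $\delta/2$ with probability at least $(1-1/n)/2$, under $P_0$ or under $P_1$. The same holds for $\alpha_0$, with error $\delta/(2\sqrt L)$, under $P_0$ or under $P_2$.
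\end{proof}

\appendix
\section*{Appendix: Proofs of Lemmas \ref{lem:crucial} and \ref{lem:weighted}}

We begin with the error due to ranks. Let $E_j$ be the difference between the $j$-th order statistic of a Laplace sample of size $n$ and $\Lambda^{-1}(j/(n+1))$. Put $j'=\min(j,n+1-j)$. For every $q\geq1$,
\begin{equation}\label{eq:order}
\bbE|E_j|^q\leq C_q\,(j')^{-q/2}.
\end{equation}
Indeed,
\[
|\Lambda^{-1}(v)-\Lambda^{-1}(w)|\leq\Big|\log\frac vw\Big|+\Big|\log\frac{1-v}{1-w}\Big|.
\]
By R\'enyi's representation, minus the logarithm of the $j$-th uniform order statistic has the law of $\sum_{i=j}^n\xi_i/i$, with independent standard exponential $\xi_i$. Its mean is $\log((n+1)/j)+O(1/j)$. Its centered $L^q$ norm is $O(j^{-1/2})$, by the Marcinkiewicz--Zygmund inequality. This bounds the first term, and the second is symmetric.

Put $\Delta_i=|X_i^*-X_i|+|Y_i^*-Y_i|$, and write $\langle\cdot\rangle$ for the average over $i\in I$. We claim that
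\begin{equation}\label{eq:Delta}
\max_{i\leq n}\Delta_i=O_P(1),\qquad\langle\Delta^q\rangle=O_P(k^{-q/2})\quad\mbox{for }1\leq q<2.
\end{equation}
The first bound holds because $\sum_j\bbE|E_j|^3$ is bounded. For the second, H\"older's inequality shows that the sum of $|E_j|^q$ over any $k$ ranks is at most
\[
\sum_{j'\leq k}|E_j|^q+k^{1-q/3}\Big(\sum_{j'>k}|E_j|^3\Big)^{q/3},
\]
and this is $O_P(k^{1-q/2})$ by \eqref{eq:order}.

\begin{proof}[Proof of Lemma \ref{lem:crucial}]
Put $T_i=X_i-u$, $T_i^*=X_i^*-u$ and $I'=\{i:X_i>u\}$. The numbers of $X_i$ above $u-1$, $u$ and $u+1$ are binomial, with means $ek$, $k$ and $k/e$. So the symmetric difference $I\triangle I'$ has $O_P(\sqrt k)$ elements. Moreover, with probability tending to one, $T_i>-1$ on $I$ and $|T_i|\leq1$ on $I\triangle I'$. We work on this event, which depends only on the $X_i$. In this proof $\Cov_n$ denotes the empirical covariance over $I$.

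Markov's inequality, applied to sums over $\{i:X_i>u-1\}$, gives
\begin{equation}\label{eq:bounds}
\langle|Z|^p+e^{T/2}\rangle=O_P(1),\qquad\big\langle|M(X)-\langle M(X)\rangle|^2\big\rangle=O_P(\omega(u)^2).
\end{equation}
Let $\varphi_i$ be the value of $\varphi$ at $u\log(X_i^*/u)$. It equals $u\log(X_i^*/u)$ or $u((X_i^*/u)^\gamma-1)/\gamma$. By Taylor's formula, for some constant $C$,
\begin{equation}\label{eq:phi}
|\varphi_i-T_i^*|\leq Cu^{-1}(1+|T_i^*|)^C.
\end{equation}
With ranks, $X_i^*>u$ on $I$, and $|t^{\beta_0}-1|\leq|t-1|$ for $t>0$. Therefore
\begin{equation}\label{eq:Z}
|Z_i^*-Z_i|\leq u^{-\beta_0}(1+|Z_i|)\Delta_i.
\end{equation}

1. By \eqref{eq:HT}, the law of $(X-u,Z)$ given $X>u$ tends to $\Exp\otimes G$. By Chebyshev's inequality, the empirical law of $(T_i,Z_i)$ over $I'$ has the same limit in probability, and hence so does the one over $I$. The first statement now follows from \eqref{eq:Delta}--\eqref{eq:Z} and the inequality $u\log(X_i^*/u)\leq T_i^*$.

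2. Put $\zeta_i=V(Z_i)-M(X_i)$ and $N_n=\sqrt k\,\Cov_n(T,\zeta)$. Given the $X_i$, the $\zeta_i$, $i\in I$, are independent and centered. By \eqref{eq:HT} and \eqref{eq:mom}, their moments of order $p/2>2$ are bounded, and their covariance matrices tend uniformly to $\Sigma$. Also $\langle(T-\langle T\rangle)^2\rangle\to1$ in probability and $\langle|T|^{p/2}\rangle=O_P(1)$. Lyapunov's theorem, applied conditionally, gives $N_n\Rightarrow\mathcal N(0,\Sigma)$. The $\varphi_i$ are functions of the $X_i$, and $\langle(\varphi-T)^2\rangle=o_P(1)$ by \eqref{eq:Delta} and \eqref{eq:phi}. Computing a conditional variance, we obtain
\begin{equation}\label{eq:noise}
\Cov_n(\varphi,\zeta)=k^{-1/2}N_n+o_P(k^{-1/2}).
\end{equation}

Let $m_n=\sup_{x\geq u-1}|M(x)|$, which tends to zero. For a real function $f$, the sum $k^{-1}\sum_{I'}f(X_i)$ has mean $\bbE[f(X)\mid X>u]$ and variance at most $k^{-1}\bbE[f(X)^2\mid X>u]$. Replacing $I'$ by $I$ changes it by $O_P(k^{-1/2})\sup_{|x-u|\leq1}|f(x)|$. Apply this to $x-u$ and to the coordinates of $M(x)$ and $(x-u)M(x)$. We get
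\[
\Cov_n(T,M(X))=B(u)+O_P(m_nk^{-1/2}).
\]
Next, $\Cov_n(T^*-T,M(X))=O_P(m_nk^{-1/2})$ by \eqref{eq:Delta}. The Cauchy--Schwarz inequality, \eqref{eq:bounds} and \eqref{eq:phi} give $\Cov_n(\varphi-T^*,M(X))=O_P(\omega(u)/u)$. Adding these three estimates to \eqref{eq:noise} proves the expansion for $\Cov_n(\varphi,V(Z))$.

With ranks, it remains to replace $Z$ by $Z^*$. By \eqref{eq:Delta}, \eqref{eq:phi} and \eqref{eq:Z}, the change is at most
\[
O_P(1)\,u^{-\beta_0}\big\langle(1+|T|)^{C'}(1+Z^2)\Delta\big\rangle
\]
for some constant $C'$. As $p>4$, there is $q<2$ whose conjugate exponent is smaller than $p/2$. H\"older's inequality, \eqref{eq:Delta} and \eqref{eq:bounds} show that the change is $O_P(u^{-\beta_0}k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
Suppose first that the margins are known. The weights cancel the density of $X$, so that
\[
\bbE\,\bbW_n[f]=\int G_{ur}[f(r,\cdot)]\,U(dr).
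\]
This is within $\varepsilon(u)$ of $(U\otimes G)[f]$. By \eqref{eq:window}, each weight is $O(n^{-\eta})$, and hence so is the variance of $\bbW_n[f]$. By Bernstein's inequality, a deviation from the mean larger than $n^{-\eta/8}$ has probability at most $2\exp(-c'n^{3\eta/4})$ for some $c'>0$.

We now compare the measure based on ranks with the one based on known margins. Take $q$ large in \eqref{eq:order}. Outside an event of probability $O(n^{-2})$, we have $|E_j|\leq n^{-\eta/8}$ whenever $j'\geq n^{\eta/2}$, in both coordinates. Split the observations into three groups.

The first group consists of those having, in some coordinate, a rank with $j'<n^{\eta/2}$. There are at most $4n^{\eta/2}$ of them, so their total weight is $O(n^{-\eta/2})$ in either measure.

The second group consists of the remaining observations for which exactly one of $X_i$ and $X_i^*$ lies in $(u,\lambda u]$. For these, $X_i^*$ is within $n^{-\eta/8}$ of an endpoint. The $j$-th largest $X_i^*$ equals $\log((n+1)/(2j))$ and has weight $O(1/(uj))$. So the total weight of this group is $O(n^{-\eta/8})$. The same formula shows that the measure based on ranks has bounded mass.

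For all other observations in the window, the two weights have ratio $1+O(n^{-\eta/8})$. Since $1\leq X_i^*\leq\log n$ and $|Y_i^*|\leq\log n$, the two versions of $(r,z)$ differ by at most $n^{-\eta/8}(\log n)^C$, where $C$ depends only on a bound for $|\beta_0|$.

Altogether, the two integrals of $f$ differ by $O(n^{-\eta/8}(\log n)^C)$, which is $o(n^{-\eta/9})$.
\end{proof}

\end{document}
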